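# Watson's continued fraction on the unit circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watson's $q$-analogue of Ramanujan's Entry 40 is a five-parameter continued fraction which, for $|q|<1$, is evaluated by infinite products when it terminates. We solve its convergence problem at every point of the circle $|q|=1$, for almost all values of the parameters. When $q$ is not a root of unity, convergence and divergence are separated by an explicit arithmetic threshold. On the convergent side Watson's evaluation holds, with the products read as an exponential series, and no termination condition is needed.

**Key words.** continued fractions, Pincherle's theorem, basic hypergeometric series, small divisors

**AMS subject classifications.** 40A15, 33D15, 39A13

## 1. Introduction

The partial numerators and denominators of a $q$-continued fraction have regular asymptotics when $|q|<1$, and its convergence can then be decided by the classical tests. When $|q|=1$ they are almost periodic, and those tests generally say nothing. The resulting boundary problem goes back to Ramanujan and Schur. The following is known for the Rogers–Ramanujan fraction.

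**Theorem A** (Schur [11], Bowman and Mc Laughlin [1]). *At a primitive $m$th root of unity the fraction $1+\frac q1\,{}_+\,\frac{q^2}1\,{}_{+\cdots}$ converges if and only if $5\nmid m$. It also diverges at uncountably many other points of the unit circle.*

Several related fractions are treated in [2]. Lubinsky [10] studied the Rogers–Ramanujan fraction on $|q|=1$ with an additional variable, and Driver and Lubinsky [3] studied Padé approximants of a basic hypergeometric series there.

Here we consider Watson's $q$-analogue of Entry 40 in Chapter 12 of Ramanujan's second notebook. We write
$$[y]=y-y^{-1},\quad \{y\}=y+y^{-1},\quad [y]_k=[y][yq]\cdots[yq^{k-1}],\quad s_k=[q^k],\quad c_k=\{q^k\}.$$
Unless a range is shown, $\prod$ and $\sum$ are taken over five nonzero parameters $t_1,\dots,t_5$. Put $\sigma=\sum\{t_i^2\}$ and $A(z)=\prod[t_iz]$. The fraction is
$$\frac{a_0}{b_0}\,{}_+\,\frac{a_1}{b_1}\,{}_+\,\frac{a_2}{b_2}\,{}_{+\cdots},\tag{1.1}$$
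where
$$\begin{aligned}
a_0&=c_1A(1),\qquad a_m=c_{m-1}c_{m+1}A(q^m)A(q^{-m})\quad(m\ge1),\\
b_m&=s_{2m+1}\Big(c_mc_{m+1}(\sigma+2-c_1c_{2m+1})-\prod\{t_i\}\Big).
\end{aligned}$$

**Theorem B** (Watson [12]). *Let $0<|q|<1$ and $G(x)=\prod_{m\ge0}(1-xq^{2m+1})^{-1}$. Let $\mathcal P$ and $\mathcal Q$ be the products of $G(t_1t_2^{\pm1}t_3^{\pm1}t_4^{\pm1}t_5^{\pm1})$ over the choices with an even and an odd number of minus signs, respectively. If $t_5=q^M$ for a positive integer $M$, then (1.1) terminates and equals $(\mathcal P-\mathcal Q)/(\mathcal P+\mathcal Q)$.*

Gupta and Masson [5] evaluated the non-terminating fraction for $|q|<1$. In their formula a quotient of ${}_8\phi_7$ series takes the place of the products. We know of no earlier result on (1.1) for $|q|=1$, and our purpose is to treat the whole of this circle.

The fraction is symmetric in the $t_i$ and changes sign when one of them is inverted. If no $t_i$ has modulus one, we may therefore assume
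$$0<|t_1|\le|t_i|<1\qquad(i=2,\dots,5).\tag{1.2}$$
Put $\zeta=t_1/(t_2t_3t_4t_5)$. Expanding $\log G$ shows that $\mathcal P/\mathcal Q$ equals
$$\Phi(\zeta)=\exp\Big(-\sum_{k\ge1}\frac{\zeta^k}{k\,s_k}\prod_{i=2}^5(1-t_i^{2k})\Big).\tag{1.3}$$
Following Hardy and Littlewood [6], we use this series when $|q|=1$ and $q$ is not a root of unity. Its radius of convergence in $\zeta$ is
$$\rho=\liminf_{k\to\infty}|1-q^{2k}|^{1/k}.$$
One has $\rho=1$ for almost every $q$, but every value in $[0,1]$ occurs. Under (1.2), our results for $|q|=1$ are as follows.

* If $q$ is not a root of unity and $t_2,\dots,t_5$ are fixed, then **(1.1) converges to $(\Phi-1)/(\Phi+1)$ for almost every $\zeta$ with $|\zeta|<\rho$** (Theorem 9).
* For the same $q$, **it diverges whenever $|\zeta|>\rho$** (Theorem 12).
* If $q^2$ is a root of unity, it terminates when the order is even and diverges when the order is odd (Corollary 13).

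Thus the termination condition in Theorem B can be dropped on the unit circle.

We use the two ${}_{10}\phi_9$ solutions of the underlying recurrence found in [5], which are exchanged by a reflection of the parameters. Convergence is obtained from Schwarz's lemma and a minimum modulus estimate, as is usual in Padé approximation. The main difficulty is to control the small divisors up to the exact threshold. For earlier estimates of such products see [4]. Divergence is obtained by examining the approximants at near periods of $q^2$, an idea also used in [1].

## 2. Contiguous relation and its two solutions

Let $f_n=P_n/Q_n$ be the $n$th approximant of (1.1), with $P_{-1}=Q_0=1$ and $P_0=Q_{-1}=0$. The sequences $Y_n=Q_n+P_n$ and $Y_n^*=Q_n-P_n$ satisfy
$$Y_{m+1}=b_mY_m+a_mY_{m-1},\qquad m\ge0.\tag{2.1}$$
We shall work with
$$\Phi_n=\frac{1+f_n}{1-f_n}=\frac{Y_n}{Y_n^*}.$$
Convergence always means convergence in the Riemann sphere.

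Choose $w$ with $w^2=q\prod t_i$. For a variable $z$, which will take the values $q^m$, put
$$x=qz^2,\qquad \tilde z=1/(qz),\qquad \langle y\rangle=[y/z][yqz]=\{qy^2\}-\{x\},$$
$$U(z)=\{z\}A(qz)[w/z][w/(qz)].$$
Let $b(z)$ be $b_m$ with $q^m$ replaced by $z$. The substitution $z\to\tilde z$ inverts $x$ and changes the sign of $b(z)$. Define
$$L\varphi(z)=U(z)\varphi(qz)-U(\tilde z)\varphi(z/q)-b(z)\langle w\rangle\varphi(z).$$
The next two lemmas are rational identities, so in proving them we may take the parameters generic.

**Lemma 1.** $\displaystyle L1=[w][x]\{z\}\{qz\}\prod[w/t_i].$

*Proof.* The left side is a Laurent polynomial in $x$ which is odd under $x\to1/x$. We have
$$\begin{aligned}
U(z)&=qx^4+\big(q^2-\textstyle\sum t_i^{-2}-w^2-q^2w^2\big)x^3+\cdots,\\
-U(\tilde z)&=q^{-1}x^4+\big(q^{-2}-\textstyle\sum t_i^{2}-w^{-2}-q^{-2}w^{-2}\big)x^3+\cdots,\\
b(z)\langle w\rangle&=c_1x^4+\big(c_2-\sigma-c_1\{qw^2\}\big)x^3+\cdots .
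\end{aligned}$$
Hence $L1$ has degree at most two. At $z=\sqrt{-1}$ we have $U(z)=0$ and
$$U(\tilde z)=[q][wz][wqz]\prod\{t_i\}=-b(z)\langle w\rangle .$$
So $L1$ vanishes at $x=\pm1,-q,-1/q$, and it is a constant multiple of $[x]\{z\}\{qz\}$. Putting $z=w$ gives the constant. $\square$

Let
$$E_k=\prod_{j=0}^{k-1}\langle q^j\rangle,\qquad D_k=\prod_{j=0}^{k-1}\langle wq^j\rangle,\qquad e_k=E_k/D_k .$$

**Lemma 2.** *For $k\ge0$,*
$$Le_k=[w][x]\{z\}\{qz\}\langle w\rangle\Big(u_k\frac{E_k}{D_{k+1}}-v_k\frac{E_{k-1}}{D_k}\Big),\tag{2.2}$$
*where the last term is absent for $k=0$, and*
$$u_k=\frac{[wq^k]\prod[wq^k/t_i]}{[wq^{2k}]},\qquad v_k=\frac{[q^k]A(q^k)}{[wq^{2k}]}.$$

*Proof.* The case $k=0$ is Lemma 1. For $k\ge1$ we apply the identity
$$[yv][wv][wy/v]+[y/v][w/v][wyv]=\{v\}[y][w][wy]$$
with $y=q^k$ and $v=qz$. It gives
$$U(z)\big(e_k(qz)-e_k(z)\big)=-[q^k][w][wq^k]\{z\}\{qz\}\,V(z)\frac{E_{k-1}}{D_{k+1}},$$
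where $V(z)=A(qz)[q^kz][w/z][wq^k/z]$. Since $e_k(\tilde z)=e_k(z)$, we have $e_k(z/q)=e_k(q\tilde z)$. With Lemma 1, this reduces (2.2) to
$$\langle q^{k-1}\rangle\langle wq^k\rangle\prod[w/t_i]-[q^k][wq^k]\frac{V(z)-V(\tilde z)}{[x]}
=\langle w\rangle\big(u_k\langle q^{k-1}\rangle-v_k\langle wq^k\rangle\big).$$

The extreme terms of $V(z)$ are $x^4$ and $x^{-4}$. Both sides are therefore polynomials of degree at most two in $\{x\}$. They agree at $z=w$, $z=wq^k$ and $z=q^{k-1}$, where their respective values are
$$0,\qquad [q^k][wq^k][wq][w^2q^{k+1}]\prod[wq^k/t_i],\qquad -[q^k][wq^k][wq][wq^{1-k}]A(q^k).$$
This proves the identity. $\square$

We now obtain, in a normalization suited to $|q|=1$, the terminating very well poised ${}_{10}\phi_9$ solution of [5].

**Theorem 3.** *Let $|q|=1$, with $q$ not a root of unity, and suppose that none of $w,t_1,\dots,t_5$ has modulus one. Then*
$$Y_n=\varphi_n\prod_{j=1}^n c_{j-1}A(q^j)\frac{[wq^{-j}]}{[wq^j]},\qquad 
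\varphi_n=\sum_{k=0}^n(-1)^kp_{n,k}\Gamma_{n,k},\tag{2.3}$$
*where*
$$p_{n,k}=\frac{[q^{n-k+1}]_{2k}}{[q]_k},\qquad
\Gamma_{n,k}=\frac{[wq^{2k}]}{[w]}\,\frac{[w]_k}{[wq^{-n}]_k[wq^{n+1}]_k}\prod\frac{[w/t_i]_k}{[qt_i]_k}.$$

*Proof.* The first formula of (2.3) transforms (2.1) and its initial values into the equation $L\varphi=0$ at $z=q^m$, $m\ge0$, with $\varphi_{-1}=\varphi_0=1$.

Put $\gamma_k=\prod_{j=0}^{k-1}u_j/v_{j+1}$. By Lemma 2, $L\sum_{k=0}^K\gamma_ke_k$ telescopes to a multiple of $E_K/D_{K+1}$. Now $E_k(q^m)=0$ for $k>m\ge0$, and $E_k(q^{-1})=0$ for $k\ge1$. Thus $\sum_{k\ge0}\gamma_ke_k(q^n)$ is the required solution. Its $k$th term is $(-1)^kp_{n,k}\Gamma_{n,k}$. $\square$

The replacement
$$(t_1,\dots,t_5,w)\to(1/t_1,\dots,1/t_5,\,q/w)\tag{2.4}$$
fixes $Q_n$ and changes the sign of $P_n$. It therefore turns (2.3) into a formula for $Y_n^*$. We mark quantities obtained by (2.4) with an asterisk.

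The Gaussian coefficient $\binom mk_q=[q]_m/([q]_k[q]_{m-k})$ is a Laurent polynomial in $q$, and
$$p_{n,k}=\binom nk_q[q^{n+1}]_k=\binom{n+k}k_q[q^{n-k+1}]_k .\tag{2.5}$$

Theorem B will be used only through the next lemma.

**Lemma 4.** *If $q\neq0$ is not a root of unity, then as a formal power series in $t_1$,*
$$t_1^{2n}(Y_n-\Phi Y_n^*)=O(t_1^{2n+1}).$$

*Proof.* With $F=(\Phi-1)/(\Phi+1)$ we have $Y_n-\Phi Y_n^*=(1+\Phi)(P_n-FQ_n)$. Each Taylor coefficient of $t_1^{2n}(P_n-FQ_n)$ is a Laurent polynomial in $t_2,\dots,t_5$. Its coefficients are rational in $q$, with finite poles only at zero and at roots of unity. It is therefore enough to treat $0<|q|<1$ and $t_5=q^M$ for all $M>n$. Then $F=f_M$ by Theorem B.

At $t_1=0$, the function $a_0$ has at most a simple pole, each $a_m$ has at most a double pole, and each $b_m$ has exactly a double pole. Hence $Q_m$ has a pole of exact order $2m$, and
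$$f_{m+1}-f_m=(-1)^m\frac{a_0\cdots a_m}{Q_mQ_{m+1}}=O(t_1^{2m+1}).$$
Summing over $n\le m<M$ completes the proof. $\square$

## 3. Small divisors

In Sections 3–5 we have $q^2=e^{2\pi i\theta}$ with $\theta$ irrational. A bound $e^{o(k)}$ means a bound $C_\varepsilon e^{\varepsilon k}$ for every $\varepsilon>0$.

**Lemma 5.** *The product $\prod_{m=0}^{k-1}|1-yq^{2m}|$ is at most $e^{o(k)}$, uniformly for $|y|\le1$. The same holds for its reciprocal, uniformly for $|y|\le R<1$. Moreover $|\binom mk_q|\le e^{o(m)}$ and $|p_{n,k}|\le e^{o(n)}$, uniformly in $k$.*

*Proof.* Averages of a continuous function along an irrational rotation converge uniformly to its mean, and this is uniform over a compact family of functions. The mean of $\log|1-ye^{i\phi}|$ is zero for $|y|\le1$. This proves both assertions for $|y|\le R$.

For $|y|=1$ we apply the same fact to $\max(\log|1-e^{i\phi}|,-M)$, whose mean tends to zero as $M\to\infty$. The maximum principle then gives the upper bound for all $|y|\le1$.

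Up to a factor of modulus one, $\binom mk_q$ is a coefficient of the polynomial $\prod_{j=0}^{m-1}(1-yq^{2j})$. The last assertions follow from Cauchy's inequality and (2.5). $\square$

In particular, uniformly in the argument of $y$,
$$|[y]_k|\le\exp\big(k\,\big|\log|y|\big|+o(k)\big),\quad\text{with a matching lower bound if }|y|\ne1.\tag{3.1}$$

For each $n$, Dirichlet's theorem supplies coprime integers $p,N$ with
$$1\le N\le4n,\qquad |N\theta-p|\le1/(4n).$$
Note that $N\to\infty$ with $n$. Put $\delta=|s_N|$. For $mN\le2n$ we have $m|N\theta-p|\le1/2$. Hence, in this range,
$$|s_{mN}|\text{ increases with }m,\qquad \delta\le|s_{mN}|\le m\delta.\tag{3.2}$$
The remaining factors $s_i$ have little effect, even on short intervals.

**Lemma 6.** *Let $\rho>0$ and $\varepsilon>0$. There is $\kappa\in(0,\frac14)$ such that, for all large $n$ and every interval $I$ of integers in $[1,2n]$,*
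$$\Big|\sum_{i\in I,\ N\nmid i}\log|s_i|\Big|\le\varepsilon|I|+n^{1-\kappa}.$$

*Proof.* Let $\|\cdot\|$ denote distance to the nearest integer. If $i\le2n$ and $N\nmid i$, then $|i\theta-ip/N|\le1/(2N)$, so
$$|s_i|\ge4\|i\theta\|\ge2\|ip/N\|.$$
Each residue modulo $N$ occurs at most $6n/N$ times in $[1,2n]$. Consequently
$$\#\{i\le2n:\ N\nmid i,\ |s_i|\le\eta\}\le6\eta n\qquad(\eta>0).\tag{3.3}$$
In particular each term of our sum is $O(\log n)$. This settles the case $\ell:=|I|\le n^{1-2\kappa}$.

Suppose that $\ell>n^{1-2\kappa}>\sqrt n$. Choose coprime $p',N'$ with $1\le N'\le\ell$ and $|N'\theta-p'|\le1/\ell$. Since $\rho>0$, we have $|s_k|\ge e^{-Ck}$ for all $k\geq1$, and hence $N'\ge c\log n$.

For $N'$ consecutive values of $i$, the points $i\theta$ modulo one lie within $1/N'$ of distinct points of a translate of $(1/N')\mathbb Z$. Covering $I$ by such blocks gives
$$\#\{i\in I:\ |s_i|\le\eta\}=O(\eta\ell+\ell/\log n).\tag{3.4}$$
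Put $\eta=e^{-y}$. We integrate (3.4) over $M\le y\le2\kappa\log n$ and (3.3) over $y\ge2\kappa\log n$. The result is
$$\sum_{i\in I,\ N\nmid i}\max(-\log|s_i|-M,\,0)=O(e^{-M}\ell+\kappa\ell+n^{1-2\kappa}),$$
with a constant depending only on $q$.

As in Lemma 5, the sum of $\max(\log|s_i|,-M)$ over $I$ is $\ell(\mu_M+o(1))$, where $\mu_M\to0$ as $M\to\infty$. The multiples of $N$ contribute $o(\ell)$ to this truncated sum. Taking $M$ large and $\kappa$ small proves the lemma. $\square$

We shall sum (2.3) in reverse order. Suppressing $n$, write
$$\pi_j=p_{n,n-j}=\frac{[q]_{2n-j}}{[q]_j[q]_{n-j}}\qquad(0\le j\le n).$$
The next lemma divides these coefficients into at most two blocks, each governed by its first member.

**Lemma 7.** *Let $0<R<\rho$. There is $\kappa>0$ such that, for each large $n$ and some integer $J\in[1,n+1]$,*
$$|\pi_j|R^j\le e^{n^{1-\kappa}}|\pi_0|\quad(j<J),\qquad 
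|\pi_j|R^{j-J}\le e^{n^{1-\kappa}}|\pi_J|\quad(j\ge J).\tag{3.5}$$
*Also $|\pi_0|\ge e^{-O(n)}$.*

*Proof.* Fix $\rho_1\in(R,\rho)$ and $\varepsilon>0$ with $e^{3\varepsilon}R\le\rho_1$, and take $\kappa$ from Lemma 6. It suffices to prove (3.5) with $O(n^{1-\kappa})$ in the exponents, since $\kappa$ may then be decreased. For large $n$ we have $\rho_1^N\le\delta\le\frac12$. Lemma 6 and (3.2) now give the lower bound for $\pi_0=[q^{n+1}]_n$.

For $l\le j$,
$$\frac{\pi_j}{\pi_l}=\prod_{n-j<i\le n-l}s_i\ \Big/\ \Big(\prod_{l<i\le j}s_i\prod_{2n-j<i\le2n-l}s_i\Big).\tag{3.6}$$
By Lemma 6, the factors with $N\nmid i$ contribute at most $\exp(3\varepsilon(j-l)+3n^{1-\kappa})$ in modulus. It remains to consider the multiples of $N$.

Suppose first that $N\le n^{1-\kappa}$, and take $l=0$. The numbers of multiples of $N$ in the first and third products differ by at most one, and those in the third product are the larger. By (3.2), their quotient has modulus at most $\delta^{-1}\le\rho_1^{-N}$. The second product contributes at most $\delta^{-j/N}\le\rho_1^{-j}$. Thus (3.5) holds with $J=n+1$.

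Suppose next that $N>n^{1-\kappa}$. There are at most $2n^\kappa$ multiples of $N$ in $[1,2n]$, and each corresponding factor has modulus $\delta e^{O(\log n)}$. Hence
$$|\pi_j/\pi_l|\,R^{j-l}\le e^{4n^{1-\kappa}}X_j/X_l,$$
where
$$X_j=\rho_1^j\delta^{\nu(j)},\qquad 
\nu(j)=\Big\lfloor\frac{2n-j}N\Big\rfloor-\Big\lfloor\frac jN\Big\rfloor-\Big\lfloor\frac{n-j}N\Big\rfloor .$$
Since $\nu(j+N)=\nu(j)-1$, we have $X_{j+N}\le X_j$.

Let $J_0-1$ be the least nonnegative residue of $2n$ modulo $N$. The function $\nu$ is nondecreasing on each of $[0,J_0)$ and $[J_0,N)$. Therefore $X_j\le X_0$ for $j<J_0$, and $X_j\le\max(X_0,X_{J_0})$ for all $j\ge0$. We take $J=J_0$ if $J_0\le n$ and $X_{J_0}>X_0$, and $J=n+1$ otherwise. $\square$

## 4. Asymptotics and Pincherle's theorem

Fix $t_2,\dots,t_5$ with $0<|t_i|<1$, and put $\tau=t_2t_3t_4t_5$, so that $t_1=\tau\zeta$. The functions
$$y_n=\frac{t_1^{2n}Y_n}{c_0\cdots c_{n-1}},\qquad y_n^*=\frac{t_1^{2n}Y_n^*}{c_0\cdots c_{n-1}}$$
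are polynomials in $\zeta$.

**Lemma 8.** *For $|\zeta|<1$,*
$$y_n=\sum_{j=0}^n\pi_j\zeta^jH_j(\zeta),\qquad y_n^*=\sum_{j=0}^n\pi_j\zeta^jH_j^*(\zeta),\tag{4.1}$$
*where $H_j$ and $H_j^*$ depend on $n$ and are analytic and free of zeros. On each disc $|\zeta|\le R<1$ we have, uniformly in the indices,*
$$\log|H_j|=o(n),\qquad H_j'/H_j=O(n),\qquad |H_j/H_l|\le e^{o(j-l)}\quad(l\le j),$$
*and likewise for $H_j^*$.*

*Proof.* Apart from those in $p_{n,k}$, the brackets in (2.3) have the form $[yq^m]$, with $y$ equal to $t_i$, $w$ or $w/t_i$. In each case one of $y^{\pm2}$ is among
$$\tau^2\zeta^2,\qquad q\tau^2\zeta,\qquad \zeta/q,\qquad t_i^2,\qquad q\tau^2\zeta/t_i^2\qquad(i\ge2).$$
All of these have modulus less than one. Write the bracket as a monomial times $1-(yq^m)^{\pm2}$, using this choice of sign.

Up to a sign and a power of $q$, the monomials in the $k$th term multiply to $(t_1\tau)^{-n}\zeta^{-k}$. After multiplication by $t_1^{2n}$ this becomes $\zeta^{n-k}$. With $j=n-k$, we obtain (4.1).

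Each $H_j$ is a constant of modulus one times a quotient of boundedly many products of the kind in Lemma 5, of length at most $n$. The same is true of $H_j/H_l$, with lengths at most $j-l+1$. This gives the estimates. The replacement (2.4) produces brackets of the same kinds, so the argument also applies to $y_n^*$. $\square$

**Theorem 9.** *Let $|q|=1$, with $q$ not a root of unity, and let $0<|t_i|<1$ for $i=2,\dots,5$. For Lebesgue almost every $\zeta$ in the disc $|\zeta|<\rho$,*
$$\frac{a_0}{b_0}\,{}_+\,\frac{a_1}{b_1}\,{}_+\,\frac{a_2}{b_2}\,{}_{+\cdots}=\frac{\Phi(\zeta)-1}{\Phi(\zeta)+1},$$
*and $\limsup|\Phi_n-\Phi|^{1/n}\le|\zeta|/\rho$.*

*Proof.* Fix $0<R_2<R_1<R<\rho$ and $\varepsilon>0$. Take $J$ and $\kappa$ from Lemma 7, and put
$$K=n^{1-\kappa},\qquad \mu(r)=\max(|\pi_0|,|\pi_J|r^J),$$
with the convention $\pi_{n+1}=0$. Splitting (4.1) at $J$ gives
$$y_n^*=F_1+F_2,\qquad F_1=\pi_0H_0^*g_1,\qquad F_2=\pi_J\zeta^JH_J^*g_2,$$
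where $F_2$ is omitted if $J=n+1$. By Lemmas 7 and 8, $g_i(0)=1$ and $|g_i|\le Ce^K$ on $|\zeta|\le R_1$. The same splitting applies to $y_n$. Both $y_n$ and $y_n^*$ are therefore bounded on this disc by $\mu(R_1)e^{o(n)}$. Lemma 4 and Schwarz's lemma give
$$|y_n-\Phi y_n^*|\le(|\zeta|/R_1)^{2n}\mu(R_1)e^{o(n)}\qquad(|\zeta|\le R_1).\tag{4.2}$$

We claim that, for large $n$,
$$|y_n^*(\zeta)|\ge e^{-2\varepsilon n}\mu(|\zeta|)\tag{4.3}$$
on $|\zeta|\le R_2$, outside a set of area $O(n^{-2})$.

We use the following minimum modulus estimate. Let $g$ be analytic on a fixed disc about zero of radius greater than $R_2$, with $|g(0)|\ge1$ and $|g|\le e^{O(K)}$. By Jensen's formula, $g$ has $O(K)$ zeros in an intermediate disc. Divide by their Blaschke product and apply Harnack's inequality. This gives
$$|g|\ge e^{-O(K\log n)}=e^{-o(n)}\tag{4.4}$$
on $|\zeta|\le R_2$, outside discs of radius $n^{-2}$ about those zeros. Applied to $g_1$, it proves (4.3) when $J=n+1$.

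If $J\le n$, we apply (4.4) to both $g_1$ and $g_2$. We must also rule out cancellation between $F_1$ and $F_2$. Put $h=F_1/F_2$. Then $\zeta h'/h=W/(g_1g_2)$, where
$$W=\zeta(g_1'g_2-g_1g_2')+g_1g_2\Big(\zeta\frac{(H_0^*)'}{H_0^*}-\zeta\frac{(H_J^*)'}{H_J^*}-J\Big).$$
We have $|W(0)|=J\ge1$, and $|W|\le e^{O(K)}$ on any fixed disc of radius less than $R_1$. So (4.4) applies to $W$ as well.

Let $B$ be the set of points of $|\zeta|\le R_2$, outside the discs already removed, at which $|1+h|<e^{-\varepsilon n}$. On $B$ we have $|h'|\ge e^{-o(n)}$.

For $|c|\le2$, the function $F_1-cF_2$ is at most $e^{o(n)}$ in modulus on $|\zeta|\le R_1$, and at least $e^{-O(n)}$ in modulus at zero. By Jensen's formula, $h$ takes the value $c$ only $O(n)$ times on $|\zeta|\le R_2$. The area formula now gives
$$\operatorname{area}(B)\le e^{o(n)}\iint_B|h'|^2\le e^{o(n)}O(n)\,e^{-2\varepsilon n}.$$
Outside $B$ and the removed discs,
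$$|F_1+F_2|\ge\tfrac12e^{-\varepsilon n}\max(|F_1|,|F_2|).$$
This proves (4.3).

Since $\mu(R_1)\le(R_1/|\zeta|)^n\mu(|\zeta|)$, the estimates (4.2) and (4.3) imply
$$|\Phi_n-\Phi|=\Big|\frac{Y_n-\Phi Y_n^*}{Y_n^*}\Big|\le(|\zeta|/R_1)^ne^{3\varepsilon n}.$$
By the Borel–Cantelli lemma, this holds for all large $n$ at almost every point of $|\zeta|\le R_2$. Letting $\varepsilon\to0$ and $R_2\to\rho$ along sequences gives the stated rate.

In particular $Y_n-\Phi Y_n^*$ is a minimal solution of (2.1). As in Pincherle's theorem [8], this determines the value of the fraction: $f_n=(\Phi_n-1)/(\Phi_n+1)$ tends to $(\Phi-1)/(\Phi+1)$. $\square$

For almost every $q$ there is also a statement with no exceptional values of $\zeta$.

**Corollary 10.** *If $\rho=1$, then for every $\zeta$ with $0<|\zeta|<1$,*
$$\min\big(|\Phi_n-\Phi|,\,|\Phi_{n+1}-\Phi|\big)\le|\zeta|^{2n}e^{o(n)}.$$
*In particular (1.1) cannot converge to any value other than $(\Phi-1)/(\Phi+1)$.*

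*Proof.* Put $r_n=y_n-\Phi y_n^*$. By (4.2) and Lemma 5, with $R_1$ arbitrarily close to one, $|r_n|\le|\zeta|^{2n}e^{o(n)}$. The determinant formula for (1.1) gives
$$r_{n+1}y_n^*-r_ny_{n+1}^*=\pm c_{n+1}t_1^{4n+2}\prod_{m=-n}^nA(q^m).$$
Since $|c_{n+1}|\ge|s_{2n+2}|/2\ge e^{-o(n)}$, the right side has modulus at least $|\zeta|^{2n}e^{-o(n)}$ by (3.1). Hence $\max(|y_n^*|,|y_{n+1}^*|)\ge e^{-o(n)}$, and the result follows. $\square$

## 5. Divergence

Inverting some of the $t_i$ changes the fraction only by a sign, but it changes the size of the individual terms in (2.3). We use this freedom to make those terms small.

Put $S=\sum\log|t_i|$. If $S\ne0$ and no $t_i$ has modulus one, (3.1) gives
$$|\Gamma_{n,k}|,\ |\Gamma_{n,k}^*|\le e^{\lambda k+o(k)}\tag{5.1}$$
uniformly in $n$, where
$$\lambda=\sum\big|\tfrac S2-\log|t_i|\big|-\sum\big|\log|t_i|\big|-\tfrac12|S|.$$

**Lemma 11.** *Assume (1.2), and let $\zeta$ refer to these parameters. One can invert some of the $t_i$ so that $S>0$ and*
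$$\lambda=-\log|\zeta|\quad\text{if }|\zeta|\le1,\qquad\qquad\lambda<0\quad\text{if }|\zeta|>1.$$

*Proof.* Put $d_i=-\log|t_i|>0$. Inverting the parameters with indices in a set $I$ gives
$$S=S(I)=\sum_{i\in I}d_i-\sum_{i\notin I}d_i .$$
When $S>0$, the formula for $\lambda$ becomes
$$\lambda=2S-\sum_{i\in I}\min(S,2d_i).\tag{5.2}$$

If $|\zeta|\le1$, then $d_1\ge d_2+\cdots+d_5$. Taking all five indices gives $\lambda=d_1-d_2-\cdots-d_5=-\log|\zeta|$.

If $|\zeta|>1$, each $d_i$ is less than the sum of the other four. Among the sets with $|I|\ge3$ and $S(I)>0$, choose one for which $S(I)$ is least. If $|I|\ge4$, minimality gives $S\le2d_i$ for all $i\in I$, so $\lambda<0$.

Suppose instead that $I=\{a,b,c\}$ with $d_a\ge d_b\ge d_c$. The set $I'$ of all indices other than $a$ satisfies
$$0<S(I')=2d_b+2d_c-S.$$
Minimality gives $S\le d_b+d_c\le2d_b$. Hence (5.2) reads $\lambda=-\min(S,2d_c)<0$. $\square$

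**Theorem 12.** *Let $|q|=1$, with $q$ not a root of unity, and assume (1.2). If $|\zeta|>\rho$, then (1.1) diverges.*

*Proof.* Replace the parameters by those of Lemma 11. In this proof $N$ runs through denominators of convergents of $\theta$. By their best approximation property, we may choose a sequence of them along which $|s_N|^{1/N}\to\rho$. We first show that
$$\varphi_{N-1},\ \varphi_N,\ \varphi_{N-1}^*,\ \varphi_N^*\longrightarrow1.\tag{5.3}$$
Let $n$ be $N-1$ or $N$. For $1\le k\le n$, the numerator of $p_{n,k}$ contains the factor $s_N$.

Suppose that $\rho<1$. The appropriate form of (2.5), together with Lemma 5, gives $|p_{n,k}|\le|s_N|e^{o(N)}$. By (5.1),
$$|\varphi_n-1|,\ |\varphi_n^*-1|\le|s_N|\,e^{N\max(\lambda,0)+o(N)}.$$
This tends to zero, because $\rho\,e^{\max(\lambda,0)}<1$ by Lemma 11.

Suppose that $\rho=1$. Then $|\zeta|>1$, so $\lambda<0$. Euler's formal identity
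$$\sum_{k\ge0}\frac{y^k}{(1-q^2)\cdots(1-q^{2k})}=\exp\sum_{k\ge1}\frac{y^k}{k(1-q^{2k})}$$
shows that $1/|[q]_k|\le e^{o(k)}$, since its right side is analytic for $|y|<1$. Removing $s_N$ from the numerator of $p_{n,k}$ leaves two runs of at most $k$ consecutive factors. By Lemma 5, $|p_{n,k}|\le|s_N|e^{o(k)}$ uniformly in $N$. Thus $\varphi_n-1$ and $\varphi_n^*-1$ are $O(|s_N|)$, and (5.3) again follows.

By (2.3) and (2.4), with $w^*=q/w$,
$$\Phi_n=\frac{\varphi_n}{\varphi_n^*}\prod_{j=1}^n\chi(q^j),\qquad 
\chi(z)=\frac{[w/z][w^*z]}{[wz][w^*/z]}\prod\frac{[t_iz]}{[z/t_i]}.\tag{5.4}$$
The function $\chi$ is rational in $z^2$ and has no zeros or poles on $|z|=1$. It satisfies
$$\chi(1/z)=1/\chi(z),\qquad\chi(\pm1)=-1.\tag{5.5}$$
So $\psi(u)=\log|\chi(e^{\pi iu})|$ is smooth, has period one and has mean zero.

The Denjoy–Koksma inequality [7, VI.3], [9] states that $|\sum_{j=1}^N\psi(j\theta)|\le\operatorname{Var}\psi$ for such a function and every denominator $N$ of a convergent of $\theta$. With (5.3), it shows that $|\Phi_N|$ is bounded away from $0$ and $\infty$.

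On the other hand $q^{2N}\to1$, so (5.3)–(5.5) give $\Phi_N/\Phi_{N-1}\to-1$. Hence $\Phi_n$ has no limit, and neither has $f_n$. $\square$

## 6. Exceptional values: roots of unity

**Corollary 13.** *Assume (1.2), and let $q^2$ be a primitive $N$th root of unity. If $N$ is even, (1.1) terminates. If $N$ is odd, it diverges, and its approximants $f_N,f_{2N},f_{3N},\dots$ are alternately $\infty$ and $0$.*

*Proof.* For even $N$ we have $c_{N/2}=0$, and hence $a_{N/2-1}=0$.

For odd $N$ no $c_j$ vanishes. Since $|w|\ne1$, formulas (2.3) and (5.4) remain valid by continuity, with $p_{n,k}$ given by (2.5). If $N\mid n$, the second form of (2.5) gives $p_{n,k}=0$ for $k\ge1$, so $\varphi_n=\varphi_n^*=1$. Pairing $j$ with $N-j$ and using (5.5), we find $\prod_{j=1}^N\chi(q^j)=-1$. Thus $\Phi_{lN}=(-1)^l$ for every $l\ge1$. $\square$

*Remarks*

1) For almost every $q$, the result has a form symmetric in the parameters. Suppose that the five numbers $\big|\log|t_i|\big|$ are nonzero. If each is less than the sum of the other four, the fraction diverges. If one exceeds the sum of the other four, it converges for almost all such parameters.

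2) The parameters left undecided form a set of measure zero. They are those with some $|t_i|=1$, those on the threshold $|\zeta|=\rho$, and the null set in Theorem 9. We have not determined this last set. When $\rho=1$, Corollary 10 shows that even there one of any two consecutive approximants of high order is close to Watson's value.
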